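\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lc}{\operatorname{lc}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Discrete Invariants of Arbitrary Systems of Laurent Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y\subset(\C^*)^n$ be the set of common zeros of Laurent polynomials which together involve $N+1$ monomials. We make no assumption on the coefficients. We show that the Euler characteristic of $Y$ is given by one of finitely many formulas in the exponents, from a list which depends only on $N$. Each formula is an integer combination of indices of sublattices of $\Z^n$. The same holds for the number of isolated solutions, for the number of isolated singular points of a given type, and for all Betti numbers with generic rank one coefficients. It fails for ordinary Betti numbers. For most supports, every overdetermined system has a bounded number of solutions, and the classical formula for the Euler characteristic of a hypersurface holds for all coefficients up to a bounded error. The arithmetic input is the Zilber--Pink statement for tori, whose proof has appeared in a recent preprint.
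\end{abstract}

\section{Introduction.}

Fix a finite set $\cA=\{0,a_1,\ldots,a_N\}\subset\Z^n$, and let $Y\subset(\C^*)^n$ be the solution set of a system
\begin{equation}\label{eq}
f_1=\dots=f_k=0,
\end{equation}
where each $f_i$ is a linear combination of the monomials $x^a$, $a\in\cA$. Every system of Laurent polynomials takes this form after division by a monomial. When the coefficients are generic, many invariants of $Y$ can be read from the Newton polyhedra $\Delta_1,\dots,\Delta_k$ of the equations. The basic example is the following.

\begin{Theorem}[Bernstein--Kouchnirenko--Khovanskii, see \cite{B}]
For $k=n$, a generic system with Newton polyhedra $\Delta_1,\dots,\Delta_n$ has $n!\Vol(\Delta_1,\ldots,\Delta_n)$ solutions in $(\C^*)^n$.
\end{Theorem}

Similar formulas give the Euler characteristic and the Hodge--Deligne numbers of a generic zero set \cite{Kh}, \cite{DKh}. Monin \cite{M} went one step into the degenerate locus. He treated generic \emph{consistent} systems with generically inconsistent supports, and found that the index of a lattice spanned by differences of exponents enters the answers. Further degenerations produce multiple roots, singularities, excess components and solutions at infinity, and there is no classification of them. \emph{Are the invariants of every system, however degenerate, still given by formulas in the exponents?}

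We answer this question for the Euler characteristic and related invariants. For a sublattice $\Lambda\subset\Z^N$ put
\[
\ind_\cA(\Lambda)=\bigl[\,\Z^n:\{u_1a_1+\dots+u_Na_N\mid u\in\Lambda\}\,\bigr]
\]
if this index is finite, and $\ind_\cA(\Lambda)=0$ otherwise. Our main result, Theorem~\ref{main}, provides for each $N$ a \emph{finite} list of expressions $\sum c_i\Lambda_i$ with $c_i\in\Z$, such that every system (\ref{eq}) satisfies
\[
\chi(Y)=\sum c_i\ind_\cA(\Lambda_i)
\]
for some expression in the list. The list does not depend on $n$, $k$, the exponents or the coefficients. In particular, on the whole space of systems with a given support, the number of values of $\chi(Y)$ is bounded in terms of $N$ alone. Lattices of rank $n$ contribute determinants, as in the classical theory. Lattices of larger rank contribute greatest common divisors, as in the number $a+b-\gcd(a,b)$ of roots of $(x^a-1)(x^b-1)$.

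We also prove a complex fewnomial bound for overdetermined systems (Theorem~\ref{over}). If the support is in general position, the number of common zeros of more than $n$ linearly independent polynomials is at most a constant $C(N)$ times a lattice index. For most supports this index is bounded. Other invariants are treated in Section~5, where we also show that the main theorem cannot be extended to ordinary Betti numbers.

Bounds in terms of the number of monomials are known for real solutions \cite{Kh1}, for the multiplicity of a single complex solution \cite{Ga}, and for the number of terms of polynomial roots of sparse equations \cite{FMZ}. Common and multiple complex roots of sparse polynomials were studied by means of unlikely intersections in \cite{FGS}, \cite{ALS}, \cite{ASZ}, following work of Bombieri and Zannier. We take from these papers the description of $Y$ as an intersection of a linear space with a subtorus. The closest of them is \cite{ALS}. Assuming an effective form of Zilber's conjecture, it decomposes $Y$ into sparse complete intersections. The constants there depend on the field and the height of the coefficients, and the invariants of the pieces are not computed.

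We use the Zilber--Pink statement for tori, quoted below as Theorem~\ref{zp}. Its proof is contained in the very recent preprint \cite{O}, and we use it as a black box. It enters only through Lemma~\ref{uniform}; a reader who prefers may regard it as a hypothesis of our main results. We do not compute the list of formulas or the constants, and we do not treat Hodge numbers.

\section{Preliminary facts on sets of bounded complexity.}

\subsection{Systems as intersections with subgroups.}

Let $T=(\C^*)^N$, with coordinates $y_1,\dots,y_N$. The set $\cA$ defines homomorphisms
\[
\varphi:(\C^*)^n\to T,\quad x\mapsto(x^{a_1},\dots,x^{a_N}),\qquad\qquad
\alpha:\Z^N\to\Z^n,\quad u\mapsto\textstyle\sum u_ia_i .
\]
The zero set of (\ref{eq}) is $\varphi^{-1}(V)$, where $V\subset T$ is given by at most $N+1$ equations of degree at most one. Our inductions require more general sets $V$.

\begin{Definition}
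A subset of $T$ has \emph{complexity at most $D$} if it is a Boolean combination of the zero sets of at most $D$ polynomials of degree at most $D$ with complex coefficients.
\end{Definition}

Throughout, \emph{bounded} means bounded in terms of $N$ and $D$ only. Translations preserve complexity. Boolean operations, closures, singular loci and products in the group $T$ preserve bounded complexity. A closed set of bounded complexity has boundedly many irreducible components, all of bounded complexity. A closed set of pure dimension has bounded complexity if and only if its closure in $\mathbb P^N$ has bounded degree. There are finitely many subtori of bounded degree \cite[Chapter 3]{BG}.

For an irreducible set $V$, let $S(V)$ be the smallest subtorus which has a coset containing $V$. It is the closure of $(V\cdot V^{-1})^N$. So if $V$ has bounded complexity, then $S(V)$ belongs to a fixed finite set of subtori.

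The letter $H$ denotes an algebraic subgroup of $T$, not necessarily connected. We write $L\subset\C^N$ for its Lie algebra and $\pi:T\to T/H$ for the projection. The degree of $H$ is \emph{not} bounded. However, $L$ is a point of a Grassmannian, so differential conditions along $H$ have bounded complexity.

\begin{Lemma}\label{strat}
For every $H$, a set of complexity at most $D$ is a disjoint union of boundedly many smooth irreducible locally closed sets of bounded complexity, on each of which $\pi$ has constant rank.
\end{Lemma}

\begin{proof}
First divide the set into smooth irreducible pieces. The kernel of $d\pi$ at $p$ is the translate $pL$. Hence on each piece the locus where the rank drops is given by minors of bounded degree. Remove this locus and use induction on the dimension.
\end{proof}

\begin{Definition}
A \emph{formula} is a finite formal sum $F=\sum c_S[S]$ of subtori $S\subset T$ with integer coefficients. Its values on a subgroup $H$ and on a support $\cA$ are
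\[
F(H)=\sum c_S\,\chi(H\cap S),\qquad F(\cA)=\sum c_S\ind_\cA(S^\perp),
\]
where $S^\perp\subset\Z^N$ is the lattice of characters which are trivial on $S$.
\end{Definition}

Here $\chi$ is the additive Euler characteristic of constructible sets. Thus $\chi(H\cap S)$ is the order of $H\cap S$ if this group is finite, and is zero otherwise. The group $\varphi^{-1}(S)$ has character group $\Z^n/\alpha(S^\perp)$, so $\chi(\varphi^{-1}(S))=\ind_\cA(S^\perp)$. If $H$ is the image of $\varphi$ and $e=\chi(\ker\varphi)$, then
\begin{equation}\label{cover}
\chi(\varphi^{-1}(V))=e\cdot\chi(V\cap H),\qquad F(\cA)=e\cdot F(H).
\end{equation}

\subsection{Definable families.}

We use the o-minimal structures $\R_{\rm an}$ and $\R_{\rm an,exp}$ (see \cite{vdD}, \cite{DM}). Recall \emph{uniform finiteness}: the finite members of a definable family have uniformly bounded cardinality. Later we will meet algebraic sets whose natural equations involve the degree of $H$. The next lemma shows that they nevertheless have bounded complexity.

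\begin{Lemma}\label{definable}
Consider a family of subsets of $T$ definable in an o-minimal expansion of the real field. Those members of the family which are constructible have complexity at most a constant depending only on the family.
\end{Lemma}

\begin{proof}
We prove this for the members of dimension at most $d$, for all families, by induction on $d$. Let $X$ be a constructible member of dimension $d$. Its Zariski closure is its Euclidean closure $\overline X$. The union $Z$ of the $d$-dimensional components of $\overline X$ is the set of points where $\overline X$ has local real dimension $2d$. So the sets $Z$ belong to one definable family. Uniform finiteness, applied to their intersections with affine subspaces, bounds $\deg Z$. The sets $X\setminus Z$ and $Z\setminus X$ are constructible, have dimension less than $d$, and belong to definable families. The induction hypothesis applies to them.
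\end{proof}

\subsection{Degrees and Euler characteristics.}

\begin{Proposition}\label{degree}
Let $V\subset T$ be irreducible of complexity at most $D$. Suppose that $\pi|_V$ is dominant and generically finite. Then its degree equals $F(H)$ for a formula $F$ from a finite set depending only on $N$ and $D$.
\end{Proposition}

\begin{proof}
For a regular point $v$ of the tropical fan of $\overline V$, let $m_v$ be its multiplicity, and let $S_v$ be the subtorus spanned by the cone through $v$. By \cite[Theorem 1.1]{ST},
\[
\deg(\pi|_V)=\sum_v m_v\cdot\deg(\pi|_{S_v})=\sum_v m_v\,\chi(H\cap S_v).
\]
Here $v$ runs over the points of the fan which lie over one generic point of the real cocharacter space of $T/H$. The initial degeneration of $\overline V$ at $v$ consists of $m_v$ cosets of $S_v$, counted with multiplicities. Hence $m_v\deg S_v\le\deg\overline V$, which leaves finitely many possibilities for $m_v$ and $S_v$. Finally, $v$ lies in the Lie algebra of $S_v$, on which $d\pi$ is injective. So each subtorus occurs in the sum at most once.
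\end{proof}

\begin{Proposition}\label{euler}
Let $V\subset T$ have complexity at most $D$, and let $g\in T$. There are boundedly many sets $Z_i$ of bounded complexity and bounded integers $c_i$ such that, for both $H'=H$ and $H'=gH$, the sets $Z_i\cap H'$ are finite and
\[
\chi(V\cap H')=\sum c_i\,\#(Z_i\cap H').
\]
\end{Proposition}

\begin{proof}
By inclusion and exclusion we may assume that $V=\{P\ne0\}$ for one polynomial $P$ of bounded degree. The map $y\mapsto(y,P(y))$ embeds $V\cap H'$ as a smooth closed subvariety of $T\times\C^*$. By \cite[Theorem 1]{H}, a monomial with general exponents has exactly $(-1)^{\dim X}\chi(X)$ critical points on a smooth closed irreducible subvariety $X$ of a torus. Choose $(s_0,\dots,s_N)$ general for all components of $V\cap H$ and $V\cap gH$. The critical points of $P^{s_0}y_1^{s_1}\cdots y_N^{s_N}$ on $V\cap H'$ form the set $Z\cap H'$, where
\[
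Z=\Bigl\{y\in V\ \Bigm|\ \sum_i\xi_i\Bigl(s_iP+s_0y_i\frac{\partial P}{\partial y_i}\Bigr)(y)=0\ \text{ for all }\xi\in L\Bigr\}.
\]
This set has bounded complexity, and $\chi(V\cap H')=(-1)^{\dim H}\#(Z\cap H')$.
\end{proof}

\section{Overdetermined systems.}

\subsection{Uniformity in the coefficients.}

The following statement was conjectured in \cite{Z}, \cite{P}, \cite{BMZ}. It is the toric case of the Zilber--Pink conjecture for mixed Shimura varieties, which is the subject of \cite{O}.

\begin{Theorem}[Zilber--Pink for tori, \cite{O}]\label{zp}
Let $W\subset(\C^*)^M$ be an irreducible closed subvariety defined over $\overline\Q$, not contained in a proper algebraic subgroup. Then the union of the sets $W\cap G$, over all algebraic subgroups $G$ with $\dim W+\dim G<M$, is not Zariski dense in $W$.
\end{Theorem}

The exceptional set here depends on the coefficients of $W$. We remove this dependence by considering many points at once. This use of fibre powers goes back to \cite{CHM}, and Stoll \cite{St} applied it to deduce uniform bounds for curves from the Zilber--Pink conjecture.

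\begin{Lemma}\label{uniform}
Let $V\subset T$ be irreducible and closed, of complexity at most $D$, with $S(V)=T$. If $\dim V+\dim H<N$, then $V\cap H$ lies in a proper closed subset of $V$ of bounded complexity.
\end{Lemma}

\begin{proof}
Suppose not. Then there are pairs $(V_i,H_i)$ satisfying the assumptions, such that every polynomial of degree at most $i$ which vanishes on $V_i\cap H_i$ vanishes on $V_i$. We may assume that $d=\dim V_i$ and $h=\dim H_i$ do not depend on $i$.

Let $K$ be the ultrapower of $\C$ with respect to a non-principal ultrafilter on the indices $i$. Irreducibility and dimension are constructible conditions on the coefficients of the equations. So the $V_i$ define an irreducible subvariety $V$ of $(K^*)^N$ of dimension $d$, on which no nontrivial monomial is constant. It is defined over an algebraically closed subfield $K_0\subset K$ of finite transcendence degree $r$ over $\Q$.

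Let $E\subset V(K)$ be the ultraproduct of the sets $V_i\cap H_i$. A polynomial over $K$ which vanishes on $E$ vanishes on $V$. Since $V$ is irreducible, finitely many polynomials which are nonzero on $V$ are all nonzero at some point of $E$. By $\aleph_1$-saturation of ultraproducts, $E$ therefore contains a generic point of $V$ over any countable subfield containing $K_0$. Put $m=r+1$, and choose $p_1,\dots,p_m\in E$ so that $p_j$ is generic over $K_0(p_1,\dots,p_{j-1})$.

Let $W\subset T^m$ be the smallest closed subvariety defined over $\overline\Q$ which contains $p=(p_1,\dots,p_m)$. Since $d+h\le N-1$,
\[
\dim W+\dim H_i^m\le r+md+mh<mN .
\]
The variety $W$ lies in no proper algebraic subgroup. Indeed, suppose that $p_1^{u_1}\cdots p_j^{u_j}=1$ with $u_1,\dots,u_j\in\Z^N$ and $u_j\ne0$. Then $p_j^{u_j}\in K_0(p_1,\dots,p_{j-1})$, so the monomial $y^{u_j}$ is constant on $V$, which is impossible.

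By Theorem~\ref{zp} there is a polynomial $P$ over $\overline\Q$ which does not vanish on $W$ but vanishes on every set $W\cap H_i^m$. The point $p$ is represented by a sequence whose $i$-th term lies in $W\cap H_i^m$ for almost all $i$. Hence $P(p)=0$, contrary to the definition of $W$.
\end{proof}

\subsection{Supports in general position.}

In this subsection $N>n$. Call a vector in $\Z^N$ \emph{$R$-short} if its coordinates have absolute value at most $R$, where $R\ge1$.

\begin{Definition}
The support $\cA$ is \emph{$R$-general} if $\alpha$ takes any $n$ linearly independent $R$-short vectors to linearly independent vectors. For such $\cA$, let $\iota_R(\cA)$ be the maximum of $\ind_\cA(\Lambda)$ over the lattices $\Lambda$ generated by $n+1$ linearly independent $R$-short vectors.
\end{Definition}

\begin{Remark}\label{most}
For fixed $R$, generality excludes finitely many hypersurfaces in $\Z^{nN}$. Each index in the definition of $\iota_R$ is the greatest common divisor of the maximal minors of an $n\times(n+1)$ matrix, and these minors vanish together only in codimension two. By Ekedahl's sieve \cite{E}, large prime factors of this divisor are rare, and high powers of small primes are rare as well. So for every $\varepsilon>0$ there is $M$ such that, in any sufficiently large cube centred at the origin, all but a fraction $\varepsilon$ of the supports are $R$-general with $\iota_R(\cA)\le M$.
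\end{Remark}

\begin{Theorem}\label{over}
For all $N,D$ there are $R,C$ with the following property. If $\cA$ is $R$-general, and $V\subset T$ has complexity at most $D$ and dimension less than $N-n$, then
\[
\#\varphi^{-1}(V)\le C\,\iota_R(\cA).
\]
In particular, with $R$ and $C$ depending only on $N$, any $n+1$ linearly independent Laurent polynomials supported in $\cA$ have at most $C\,\iota_R(\cA)$ common zeros in $(\C^*)^n$.
\end{Theorem}

\begin{proof}
We use induction on $\dim V$. The statement becomes weaker when $R$ increases, so we may enlarge $R$ at each step. We may assume that $V$ is closed and irreducible, and that it meets the image $H$ of $\varphi$. After translating by a point of $H$ we have $V\subset S=S(V)$. Take $R$ so large that $S^\perp$ has a basis of $R$-short vectors, and let $c$ be its rank.

If $c>n$, then $\varphi^{-1}(V)$ lies in the group $\varphi^{-1}(S)$, which is finite of order $\ind_\cA(S^\perp)\le\iota_R(\cA)$. This covers the case $\dim V=0$.

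If $c\le n$, extend the basis by coordinate vectors to $n$ independent vectors. Generality shows that $\alpha$ is injective on $S^\perp$ and that $\varphi$ has finite kernel. Hence $\dim(H\cap S)=n-c$, and
\[
\dim V+\dim(H\cap S)<N-c=\dim S .
\]
Apply Lemma~\ref{uniform} in the torus $S$, which is one of finitely many. It places $V\cap H$ in a set of smaller dimension and bounded complexity, and the induction hypothesis finishes the proof.
\end{proof}

\section{The main theorem.}

We compare $V\cap H$ with the intersection of $V$ and a generic coset of $H$. Some solutions are lost when the coset moves to $H$, and their number need not be bounded. The key point is that they are counted by intersections of the \emph{same} subgroup $H$ with sets of bounded complexity and smaller dimension. These sets consist of the leading coefficients of the escaping solutions.

\subsection{Solutions lost under specialization.}

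The result of this subsection does not use Theorem~\ref{zp}.

\begin{Proposition}\label{lost}
Let $V\subset T$ be smooth, irreducible and locally closed, of complexity at most $D$. Suppose that $\pi|_V:V\to T/H$ is \'etale, of generic degree $d$. Then there are a bounded number $J$ and sets $Z_j\subset T$ of bounded complexity, with $\dim Z_j<\dim V$ and $Z_j\cap H$ finite, such that
\[
\#(V\cap H)=d-\sum_{0<|j|\le J} j\cdot\#(Z_j\cap H).
\]
\end{Proposition}

\begin{proof}
Let $U\subset T/H$ be a dense Zariski open set over which $\pi|_V$ is a covering of degree $d$. Choose $u\in\C^N$ so that the line $c(t)=(1+tu_1,\dots,1+tu_N)$ meets $\pi^{-1}(U)$.

\emph{Step 1: the identity.} For $q\in T/H$, let $X_q$ be the set of points $y$ of $V$ over the field of Puiseux series in $t$ which satisfy
\[
\pi(y)=q\cdot\pi(c(t)).
\]
This set is finite. Its elements are algebraic over $\C(t)$, so they converge, and for small $t>0$ their values are exactly the points of the fibre of $\pi|_V$ over $q\,\pi(c(t))$.

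Each $y\in X_q$ has a leading term $p\,t^v=(p_1t^{v_1},\dots,p_Nt^{v_N})$, with $p=\lc(y)\in T$ and $v\in\Q^N$. Taking leading terms is multiplicative and $c(0)=1$. Therefore $\pi(p)=q$ and $v\in L$. Define functions on $T$ by
\[
\mu(p)=\#\{y\in X_{\pi(p)}\mid\lc(y)=p\},\qquad \nu=\mu-\mathbf 1_V,
\]
and put $Z_j=\nu^{-1}(j)$ for $j\ne0$. Since $\pi(c(t))\in U$ for small $t\ne0$, we have $\sum_{p\in H}\mu(p)=\#X_1=d$. Thus
\[
\#(V\cap H)=d-\sum_{p\in H}\nu(p).
\]

If $q\in U$, the covering is trivial near $q$, so $X_q$ consists of one power series through each point of $V\cap\pi^{-1}(q)$. Hence $\nu$ vanishes on $\pi^{-1}(U)$. The support of $\nu$ also meets every fibre of $\pi$ in a finite set. Once the $Z_j$ are known to be constructible, this gives $\dim Z_j<\dim T/H=\dim V$.

\emph{Step 2: $\mu$ is constructible.} In this step $V$ and $H$ are fixed, and no bounds are claimed. By Noetherian induction it suffices to prove constructibility over a dense open subset of a given irreducible closed set $W\subset T/H$.

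Let $\kappa$ be an algebraic closure of $\C(W)$. Let $y^{(1)},\dots,y^{(l)}$ be the solutions, in Puiseux series over $\kappa$, which correspond to the generic point of $W$. The cardinality of the fibre of $\pi|_V$ over $q\,\pi(c(t))$ equals $l$ on a dense open subset of $W\times\C$. So $\#X_q=l$ for general $q\in W$.

The coefficients of the series $y^{(i)}$ lie in a finitely generated $\C[W]$-algebra $B\subset\kappa$. Indeed, after finitely many terms they are computed by Hensel's lemma, which requires inverting a single element. Enlarge $B$ by inverting the leading coefficients of the following series: all coordinates of the $y^{(i)}$; one nonzero coordinate of each difference $y^{(i)}-y^{(i')}$; and, for each $i$, one nonzero series $P(y^{(i)})$, where $P$ is a polynomial vanishing on $\overline V\setminus V$.

A complex point of $\operatorname{Spec}B$ over $q$ now specializes the $y^{(i)}$ to $l$ distinct elements of $X_q$, and it specializes their leading coefficients accordingly. For general $q$ such a point exists and gives all of $X_q$. Over these $q$, each set $\{\mu=j\}$ with $j>0$ is therefore a union of images of constructible subsets of $\operatorname{Spec}B$ under the morphisms $\lc(y^{(i)})$. So it is constructible.

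\emph{Step 3: $\mu$ is uniformly definable.} For $p\in T$, $v\in L\cap\R^N$ and small $\varepsilon,t>0$, consider the set
\[
\Xi(p,v,\varepsilon,t)=\{\xi\in L\mid \|\xi\|<\varepsilon,\ \ p\,t^v c(t)\exp(\xi)\in V\}.
\]
Since $t^v\exp(\xi)\in H$, its elements correspond injectively to points of the fibre of $\pi|_V$ over $\pi(p)\pi(c(t))$, that is, to values $y(t)$ with $y\in X_{\pi(p)}$. For such $y$ the ratio $y(t)/(p\,t^vc(t))$ lies in $H$. If $y$ has leading term $p\,t^v$, this ratio tends to $1$, so it equals $\exp(\xi)$ with $\xi\in L$ tending to $0$. Otherwise it stays away from $1$. Consequently
\begin{equation}\label{limit}
\mu(p)=\sum_{v\in L\cap\R^N}\ \lim_{\varepsilon\to0^+}\ \lim_{t\to0^+}\#\Xi(p,v,\varepsilon,t),
\end{equation}
and only finitely many terms are nonzero.

The definition of $\Xi$ involves $H$ only through $L$. Let $L$, $u$ and the coefficients of the equations of $V$ vary as parameters. Then the sets $\Xi$ belong to one family definable in $\R_{\rm an,exp}$, which depends only on $N$ and $D$. By uniform finiteness, those $\Xi$ which are finite have bounded cardinality. For each $j$, the condition that the double limit in (\ref{limit}) equals $j$ is first order. A second application of uniform finiteness bounds the number of nonzero terms in (\ref{limit}).

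Hence $\mu$ is bounded, and the sets $Z_j$ belong to a definable family depending only on $N$ and $D$. They are constructible by Step~2. By Lemma~\ref{definable} they have bounded complexity.
\end{proof}

\subsection{Finite zero sets.}

\begin{Theorem}\label{count}
For all $N,D$ there is a finite set of formulas with the following property. If $V\subset T$ has complexity at most $D$, and $H$ is an algebraic subgroup with $V\cap H$ finite, then $\#(V\cap H)=F(H)$ for some $F$ in this set.
\end{Theorem}

\begin{proof}
We use induction on $N$, and for fixed $N$ induction on $\dim V$, each time for all $D$. The case $N=0$ is trivial. Sums of boundedly many formulas from a finite set again form a finite set. So by Lemma~\ref{strat} we may assume that $V$ is smooth, irreducible and locally closed, and that $\pi|_V$ has constant rank. If $V\cap H$ is empty, take $F=0$. Otherwise $\pi|_V$ has a nonempty finite fibre, so it is an immersion and $\dim V+\dim H\le N$. There are three cases.

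\emph{Case 1: $S=S(V)$ is a proper subtorus.} After translating by a point of $H$ we have $V\subset S$. Apply the induction hypothesis to the torus $S$ and its subgroup $H\cap S$. There are finitely many possibilities for $S$. A formula in subtori of $S$ is also a formula in $T$, and it has the same value on $H$ as on $H\cap S$. This case covers $\dim V=0$.

\emph{Case 2: $S(V)=T$ and $\dim V+\dim H<N$.} Lemma~\ref{uniform}, applied to $\overline V$, gives a set $V'\subset V$ of smaller dimension and bounded complexity with $V\cap H=V'\cap H$. The induction hypothesis applies to $V'$.

\emph{Case 3: $S(V)=T$ and $\dim V+\dim H=N$.} Now $\pi|_V$ is \'etale, and Proposition~\ref{lost} applies. The degree $d$ is given by Proposition~\ref{degree}, and the numbers $\#(Z_j\cap H)$ are given by the induction hypothesis.
\end{proof}

\subsection{General systems.}

\begin{Theorem}\label{main}
For every $N$ there is a finite set $\mathcal F_N$ of formulas with the following property. For every $n$, every $\cA=\{0,a_1,\dots,a_N\}\subset\Z^n$ and every system of Laurent polynomials supported in $\cA$, the zero set $Y\subset(\C^*)^n$ satisfies
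\[
\chi(Y)=F(\cA)\quad\text{for some }F\in\mathcal F_N.
\]
More generally, for all $N,D$ there is a finite set $\mathcal F_{N,D}$ such that, for every set $V\subset T$ of complexity at most $D$ and every algebraic subgroup $H$, one has $\chi(V\cap H)=F(H)$ for some $F\in\mathcal F_{N,D}$.
\end{Theorem}

\begin{proof}
Proposition~\ref{euler} writes $\chi(V\cap H)$ as a bounded combination of numbers $\#(Z_i\cap H)$, and Theorem~\ref{count} applies to each of them. This proves the second statement. For the first, take $D=N+1$, let $H$ be the image of $\varphi$, and use (\ref{cover}).
\end{proof}

\section{Discrete invariants.}

Many invariants are Euler characteristics weighted by local data, and Theorem~\ref{main} extends to them. Let $Y$ be a closed algebraic subset of a smooth variety $X$. The \emph{local type} of $Y$ at a point $y$ is the germ of the pair $(X,Y)$ at $y$, up to subanalytic homeomorphism.

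\begin{Lemma}\label{types}
Let $V\subset T$ be closed of complexity at most $D$, and let $H$ be a subtorus. For a local type $\tau$, let $V_\tau$ be the set of $p\in V$ at which $V\cap pH\subset pH$ has type $\tau$. Then $V_\tau$ has bounded complexity. It is empty unless $\tau$ belongs to a finite set depending only on $N$ and $D$.
\end{Lemma}

\begin{proof}
The exponential map identifies the germ in question with the germ at $0$ of the pair
\[
\bigl(\{\xi\in L\mid\|\xi\|<1\},\ \{\xi\in L\mid\|\xi\|<1,\ p\exp(\xi)\in V\}\bigr).
\]
These pairs form a family definable in $\R_{\rm an}$, whose parameters are $L$, $p$ and the coefficients of $V$. By the trivialization theorem \cite[Chapter 9]{vdD}, the parameter space is a finite union of definable sets on which the local type is constant. So finitely many types occur, and the sets $V_\tau$ belong to one definable family.

By Lemma~\ref{definable} it remains to show that $V_\tau$ is constructible. Consider the projection $V\times H\to V$, together with the algebraic subsets $\{(p,h)\mid ph\in V\}$ and $V\times\{1\}$. Compactify $H$. By Whitney stratification and generic smoothness, $V$ is a finite union of smooth irreducible locally closed sets over which this projection is a proper stratified submersion, compatibly with the two subsets. By the semialgebraic isotopy lemma \cite{CS}, the local type is constant on each of these sets.
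\end{proof}

\begin{Theorem}\label{local}
Fix $N$ and an integer valued function $\psi$ on local types. There is a finite set of formulas such that, for every system (\ref{eq}), one of them satisfies
\[
\sum_\tau\psi(\tau)\,\chi(Y_\tau)=F(\cA),
\]
where $Y_\tau$ is the set of points at which $Y\subset(\C^*)^n$ has local type $\tau$.
\end{Theorem}

\begin{proof}
If $\ker\varphi$ has positive dimension, it acts freely on each $Y_\tau$, and the sum is zero. Otherwise $\varphi$ is a covering of its image $H$, so $Y_\tau=\varphi^{-1}(V_\tau)$. Apply Lemma~\ref{types}, Theorem~\ref{main} and (\ref{cover}).
\end{proof}

\begin{Corollary}\label{list}
Each of the following invariants of an arbitrary system (\ref{eq}) equals $F(\cA)$ for a formula $F$ from a finite set depending only on $N$:
\begin{enumerate}
\item the number of isolated solutions;
\item the number of isolated singular points of any given local type, if $Y$ is a hypersurface, and the sum of the Milnor numbers of all such points;
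\item each Betti number $\dim H^j(Y,\cL)$, where $\cL$ is a generic rank one local system on $(\C^*)^n$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For the first two parts take a suitable $\psi$ in Theorem~\ref{local}. Here we use that smoothness and the Milnor number of a reduced hypersurface germ are determined by its embedded topological type. By Lemma~\ref{types}, only finitely many types give a nonzero answer.

For the third part, let $P^j$ be the $j$-th perverse cohomology sheaf of $\C_Y$. For generic $\cL$, the sheaf $P^j\otimes\cL$ has cohomology only in degree zero \cite{GL}, \cite{LMW}. So the perverse spectral sequence degenerates, and
\[
\dim H^j(Y,\cL)=\chi(P^j\otimes\cL)=\chi(P^j)=\int_Y\chi(P^j_y)\,d\chi .
\]
The perverse truncation functors are restrictions of truncation functors on $\R$-constructible complexes. The latter are defined by dimensions of supports and cosupports \cite[\S10.2--10.3]{KS}, so they commute with subanalytic homeomorphisms. Thus $\chi(P^j_y)$ depends only on the local type of $Y$ at $y$, and Theorem~\ref{local} applies. If $\ker\varphi$ is finite, then $n\le N$ and only $j\le 2N$ matter. Otherwise the integral vanishes for all $j$.
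\end{proof}

For supports in general position we can identify the answer up to a small error. For $g\in T$, let $Y^g$ be the zero set of the system obtained from (\ref{eq}) by replacing each monomial $x^{a_i}$ with $g_ix^{a_i}$.

\begin{Theorem}\label{stable}
For every $N$ there are $R,C$ such that, if $N>n$ and $\cA$ is $R$-general, then every system (\ref{eq}) and every $g\in T$ satisfy
\[
|\chi(Y)-\chi(Y^g)|\le C\,\iota_R(\cA).
\]
\end{Theorem}

\begin{proof}
Let $H$ be the image of $\varphi$, and let $e$ be the order of its kernel. Then $\chi(Y^g)=e\,\chi(V\cap gH)$. By Proposition~\ref{euler} and Lemma~\ref{strat}, it suffices to bound
\[
e\cdot\bigl|\#(Z\cap H)-\#(Z\cap gH)\bigr|,
\]
where $Z$ is smooth and irreducible of bounded complexity, $\pi|_Z$ has constant rank, and both intersections are finite. If $\pi|_Z$ is not an immersion, both are empty. If $\dim Z<N-n$, apply Theorem~\ref{over} to $Z$ and $g^{-1}Z$. In the remaining case $\pi|_Z$ is \'etale, and we apply Proposition~\ref{lost} to $Z$ and $g^{-1}Z$. The two degrees are equal, and the other terms, multiplied by $e$, are bounded by Theorem~\ref{over}.
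\end{proof}

\begin{Corollary}
For every $N$ there are $R,C$ such that the following holds for every $R$-general support $\cA$ with $N>n$.
\begin{enumerate}
\item For every nonzero $f$ supported in $\cA$, with Newton polyhedron $\Delta$, the hypersurface $Y=\{f=0\}$ has at most $C\,\iota_R(\cA)$ singular points, and
\[
\bigl|\chi(Y)-(-1)^{n-1}n!\Vol(\Delta)\bigr|\le C\,\iota_R(\cA).
\]
\item If $k=n$ and all maximal minors of the coefficient matrix are nonzero, then
\[
0\le n!\Vol(\operatorname{conv}\cA)-\#Y\le C\,\iota_R(\cA).
\]
\end{enumerate}
\end{Corollary}

By Remark~\ref{most}, for most supports these errors do not grow with the size of the exponents.

\begin{proof}
Generality implies that any $n+1$ points of $\cA$ are affinely independent. The singular points of $f=\sum c_ax^a$ satisfy the $n+1$ equations $f=x_1\partial_1f=\dots=x_n\partial_nf=0$. Their coefficient matrix has columns $c_a(1,a)$. If $f$ has at most $n$ terms, the nonzero columns are independent and there are no solutions. Otherwise the rows are independent and Theorem~\ref{over} applies. For generic $g$ we have $\chi(Y^g)=(-1)^{n-1}n!\Vol(\Delta)$ by \cite{Kh}, and Theorem~\ref{stable} gives the first inequality.

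In the second part, a proper face of $\operatorname{conv}\cA$ contains at most $n$ points of $\cA$. The corresponding columns of the coefficient matrix are independent, so the face system has no solutions in the torus. By \cite{B}, both $Y$ and $Y^g$ consist of $n!\Vol(\operatorname{conv}\cA)$ points counted with multiplicities. For generic $g$ the points of $Y^g$ are simple, by generic smoothness of $\pi|_V$. Now apply Theorem~\ref{stable}.
\end{proof}

Finally, the generic local system in Corollary~\ref{list} cannot be replaced by the trivial one.

\begin{Proposition}
There is $N$ for which no finite set of formulas gives the number of connected components of all zero sets (\ref{eq}).
\end{Proposition}

\begin{proof}
Let $\zeta$ be an $m$-th root of unity. In $(\C^*)^3$ consider
\[
Y=\{x^m=1,\ z=1\}\ \cup\ \{y^m=1,\ z=1+(x-y)(x-\zeta y)\}.
\]
This set is given by the four products of an equation of the first part and an equation of the second. Their supports lie in a set $\cA$ which does not depend on $\zeta$, and whose size is bounded independently of $m$.

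The first part consists of $m$ disjoint irreducible curves, one for each value $x=a$. The second consists of $m$ disjoint irreducible curves, one for each value $y=b$. The curves labelled $a$ and $b$ meet exactly when $a=b$ or $a=\zeta b$. Hence $Y$ has $m/\operatorname{ord}(\zeta)$ connected components. So every divisor of $m$ occurs for the single support $\cA$, and the number of divisors is unbounded.
\end{proof}

\end{document}
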